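# A short proof of the Li–Son upper bound for the first eigenvalue of the Kohn Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Son bounded the first positive eigenvalue of the Kohn Laplacian on a compact strictly pseudoconvex hypersurface in terms of the average transverse curvature. We prove their theorem, including its equality statement, by pointwise linear algebra, one application of Stokes' theorem, and Parseval's identity. The proof uses no connection, no second fundamental form, and no local formula for the Kohn Laplacian. We also show that equality forces the transverse curvature to be constant.

## 1. The theorem

Let $M=\{\rho=0\}\subset\mathbb C^{n+1}$, $n\ge1$, be a smooth compact strictly pseudoconvex hypersurface, with $d\rho\ne0$ on $M$. For $(1,0)$-vectors $X,Y$, write
$$L(X,Y)=\sum_{j,k}\rho_{j\bar k}X^j\overline{Y^k}.$$
As usual, the sign of $\rho$ is such that $L$ is positive definite on $T^{1,0}M=\{X:X\rho=0\}$. The $L$-orthogonal complement of $T^{1,0}M$ is then a transverse line. So there are a unique smooth $(1,0)$-field $\xi$ along $M$ and a unique real function $r=r[\rho]$ with
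$$\xi\rho=1,\qquad L(\xi,Y)=r\,\overline{Y\rho}\quad\text{for all }Y. \tag{1}$$
The second equation says $\xi\lrcorner\,\partial\bar\partial\rho=r\,\bar\partial\rho$, and $r$ is the *transverse curvature* [GL, LM].

On $M$ put
$$\theta=\tfrac i2(\bar\partial\rho-\partial\rho),\qquad dV=\theta\wedge(d\theta)^n,\qquad V=\int_M dV,\qquad (u,v)=\int_M u\bar v\,dV,$$
where $M$ is oriented by $dV$. At each point, $Z_1,\dots,Z_n$ denotes any $L$-orthonormal basis of $T^{1,0}M$. The Kohn Laplacian $\Box_b=\bar\partial_b^*\bar\partial_b$ is defined on smooth functions by
$$(u,\Box_bv)=\int_M\sum_{\alpha=1}^n(\bar Z_\alpha u)\,\overline{\bar Z_\alpha v}\;dV. \tag{2}$$

We use the standard fact that underlies the definition of $\lambda_1$ [BG, BE, K]: $\Box_b$ extends to a self-adjoint operator, and $L^2(M,dV)$ is the orthogonal sum of its eigenspaces $E_k$, with eigenvalues $0=\lambda_0<\lambda_1<\lambda_2<\cdots$. We quote no other result of CR geometry in the proof.

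**Theorem** (Li–Son [LS, Theorem 1.1]). *Suppose that near $M$*
$$(\rho+\nu)^N-\psi=\sum_{\mu=1}^K|f^\mu|^2, \tag{3}$$
*where $N,\nu>0$ are real numbers, $\psi$ is pluriharmonic, and the $f^\mu$ are holomorphic. Then*
$$\lambda_1\le\Lambda:=\frac nV\int_M r\,dV+\frac{n(N-1)}{\nu}. \tag{4}$$
*Equality holds if and only if each $b^\mu:=\Box_b\bar f^\mu$ satisfies $\Box_bb^\mu=\lambda_1b^\mu$. Moreover, $b^\mu\not\equiv0$ unless $f^\mu$ is locally constant on $M$.*

Li and Son state the "only if" direction and tacitly assume that the $f^\mu$ are nonconstant. This loses nothing, since constant terms in (3) can be absorbed into $\psi$. Equality holds for $\rho=|z|^2-1$, $N=\nu=1$.

### Previous proofs

I know of two proofs.

* **Li and Son [LS]** extend work of Li, Lin and Son [LLS], who had proved (4) when $\rho_{j\bar k}=\delta_{jk}$ and $N=1$. They start from the Tanaka–Webster connection forms computed by Li and Luk [LL]. They invert the Levi matrix using a rank-one perturbation of the complex Hessian [LS, Proposition 2.3], and then derive a coordinate formula for $\Box_b$ on all functions [LS, Proposition 3.1]. Finally, they apply the variational principle [LLS, Corollary 3.2] to the $\bar f^\mu$.

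* **Son [S]** reformulates the bound for semi-isometric CR immersions and gives a geometric proof. He compares the Chern and Tanaka–Webster connections to define a second fundamental form and a mean curvature vector $H$. He then identifies $|H|^2$ with the transverse curvature, proves a Beltrami-type formula for $\Box_b$, and bounds $\lambda_1$ in terms of the tension and energy of a map.

### What is new

The test functions $\bar f^\mu$ and the spectral inequality in Step 3 below are those of [LLS, LS]. The adapted coframe goes back to [LM, GL]. The contribution here is to remove the computations with connections on which both earlier proofs rest.

For the theorem, those computations are needed only to obtain the identity $\Box_b\bar f=n\,\overline{\xi f}$ for holomorphic $f$. The identity also follows from the commutation formula $\Box_b-\overline{\Box}_b=inT$ of the Tanaka–Webster calculus, where $T$ is the Reeb field (see [L], with a different normalization). We do not use that formula either. We get the identity directly from the definition (2) by differentiating the single form $u\,\theta\wedge df\wedge(d\theta)^{n-1}$. No frame is ever differentiated and no matrix is inverted.

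Section 2 is the entire proof. Section 3 contains two by-products.

## 2. Proof of the theorem

### Step 1. Linear algebra at a point

Fix $p\in M$. By (1), the matrix of $L$ in the basis $Z_1,\dots,Z_n,\xi$ is $\operatorname{diag}(1,\dots,1,r)$. The dual basis has the form $\theta^1,\dots,\theta^n,\partial\rho$, so at $p$
$$\partial\bar\partial\rho=\sum_\alpha\theta^\alpha\wedge\bar\theta^\alpha+r\,\partial\rho\wedge\bar\partial\rho .$$
On $T_pM$ we have $d\rho=0$, hence $\partial\rho=-\bar\partial\rho=i\theta$. Also $d\theta=i\partial\bar\partial\rho$. Therefore, on $T_pM$ and for $f$ holomorphic,
$$d\theta=i\sum_\alpha\theta^\alpha\wedge\bar\theta^\alpha,\qquad df=i(\xi f)\,\theta+\sum_\alpha(Z_\alpha f)\,\theta^\alpha. \tag{5}$$

Put $c=N\nu^{N-1}>0$ and $s=r+(N-1)/\nu$. The complex Hessian of (3) at $p$ is
$$\sum_\mu(Xf^\mu)\,\overline{Yf^\mu}=c\Big(L(X,Y)+\frac{N-1}{\nu}\,(X\rho)\,\overline{Y\rho}\Big). \tag{6}$$
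In particular,
$$\sum_\mu|Z_\alpha f^\mu|^2=c\quad(1\le\alpha\le n),\qquad \sum_\mu|\xi f^\mu|^2=cs. \tag{7}$$

### Step 2. Stokes' theorem

Let $f$ be holomorphic near $M$ and let $u\in C^\infty(M)$. Then on $M$
$$
\begin{aligned}
d\big(in\,u\,\theta\wedge df\wedge(d\theta)^{n-1}\big)
&=n\,\theta\wedge(i\,df\wedge du)\wedge(d\theta)^{n-1}+in\,u\,df\wedge(d\theta)^n\\
&=\Big(\sum_\alpha(Z_\alpha f)(\bar Z_\alpha u)-n\,u\,\xi f\Big)\,dV .
\end{aligned}
$$
The first line is the Leibniz rule. The second is read off from (5), as follows.

* Each monomial of $(d\theta)^{n-1}$ omits exactly one pair $\theta^\alpha,\bar\theta^\alpha$. So the only terms of $i\,df\wedge du$ that contribute are $(Z_\alpha f)(\bar Z_\alpha u)\,i\theta^\alpha\wedge\bar\theta^\alpha$. For each $\alpha$ we have $n\,\theta\wedge i\theta^\alpha\wedge\bar\theta^\alpha\wedge(d\theta)^{n-1}=dV$.
* Only the $\theta$-component of $df$ contributes to $df\wedge(d\theta)^n$, which therefore equals $i(\xi f)\,dV$.

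Integrate over the closed manifold $M$. Stokes' theorem and (2) give $(u,\Box_b\bar f)=(u,n\,\overline{\xi f})$. Since $u$ is arbitrary,
$$\Box_b\bar f=n\,\overline{\xi f}. \tag{8}$$

### Step 3. Parseval's identity

Let $P_k$ be the orthogonal projection onto $E_k$. For smooth $v$ we have $P_k\Box_bv=\lambda_kP_kv$, so
$$\|\Box_bv\|^2-\lambda_1(v,\Box_bv)=\sum_{k\ge2}\lambda_k(\lambda_k-\lambda_1)\|P_kv\|^2. \tag{9}$$
By (2), (7) and (8),
$$\sum_\mu(\bar f^\mu,\Box_b\bar f^\mu)=ncV,\qquad \sum_\mu\|\Box_b\bar f^\mu\|^2=n^2c\int_Ms\,dV=ncV\Lambda .$$
Summing (9) over $v=\bar f^1,\dots,\bar f^K$ gives
$$ncV\,(\Lambda-\lambda_1)=\sum_\mu\sum_{k\ge2}\lambda_k(\lambda_k-\lambda_1)\|P_k\bar f^\mu\|^2\ \ge\ 0 .$$
This proves (4).

Equality holds exactly when $P_k\bar f^\mu=0$ for all $\mu$ and all $k\ge2$. That is the case exactly when every $b^\mu=\sum_{k\ge1}\lambda_kP_k\bar f^\mu$ lies in $E_1$.

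Finally, suppose $b^\mu\equiv0$. Then $\xi f^\mu=0$ by (8), and all $Z_\alpha f^\mu=0$ by (2) with $u=v=\bar f^\mu$. By (5), $f^\mu$ is locally constant on $M$. ∎

## 3. Two by-products

### Equality forces constant transverse curvature

Li, Lin and Son proved the following when $\rho_{j\bar k}=\delta_{jk}$ and $N=1$ [LLS, Theorem 1.2]. I am not aware of an earlier statement of the general case.

**Corollary.** *If equality holds in (4), then $r\equiv\lambda_1/n-(N-1)/\nu$ on $M$.*

*Proof.* By the theorem, $\Box_b(b^\mu-\lambda_1\bar f^\mu)=0$. Hence (2) gives $\bar Z_\alpha b^\mu=\lambda_1\overline{Z_\alpha f^\mu}$.

By (1) and (6), $\sum_\mu(Z_\alpha f^\mu)\overline{\xi f^\mu}=0$. Together with (5), (7) and (8), this yields an identity of smooth 1-forms on $M$:
$$\sum_\mu b^\mu\,df^\mu=i\,n\,c\,s\,\theta .$$
Apply $d$ and compare the coefficients of $\theta^1\wedge\bar\theta^1$ at any point. The left side gives $-\sum_\mu(\bar Z_1b^\mu)(Z_1f^\mu)=-\lambda_1c$, and the right side gives $-ncs$. So $s=\lambda_1/n$ everywhere. ∎

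### The version for immersions

The same proof gives Son's formulation [S, Theorem 1.1]. Let $(M^{2n+1},\theta)$ be a compact embeddable strictly pseudoconvex pseudohermitian manifold with Reeb field $T$. Let $F=(f^1,\dots,f^K)$ be a CR immersion that is semi-isometric, meaning
$$d\theta=i\sum_\mu df^\mu\wedge d\bar f^\mu .$$
Use the coframe dual to $T,Z_\alpha,\bar Z_\alpha$, with the $Z_\alpha$ orthonormal for the Levi form. Then (5) holds for smooth CR functions $f$ if $\xi f$ is read as $-iTf$. Likewise, (7) holds with $c=1$ and $s=|TF|^2$. Steps 2 and 3 now apply word for word and give
$$\lambda_1\le\frac nV\int_M|TF|^2\,dV,$$
with the same equality statement. In the notation of [S], $|TF|=|H|$. This includes CR immersions into the unit sphere with the induced contact form, which is the setting of [LS, Corollary 1.2].
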